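\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Borg--Levinson theorems by energy estimates]
{Borg--Levinson theorems for $L^{n/2}$ potentials by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pohjola's theorem that a real potential
$q\in L^{n/2}(\Omega)$, $n\geq 3$, is determined by the Dirichlet eigenvalues of
$-\Delta+q$ and the normal derivatives of the eigenfunctions. The proof uses real
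exponential solutions at negative energies. It also shows that finitely many of
the data can be omitted. This includes the case $n=3$, $q\in L^{3/2}(\Omega)$,
which Pohjola's theorem on incomplete data excludes.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$, and let $\Omega$ be a smooth bounded domain in $\R^n$ with outer
unit normal $\nu$. Given $q_1,q_2\in L^{n/2}(\Omega,\R)$, we write
\[
  \lambda_{j,1}\leq\lambda_{j,2}\leq\dots,\qquad j=1,2,
\]
for the Dirichlet eigenvalues of $-\Delta+q_j$, and we fix a corresponding
orthonormal basis of $L^2(\Omega)$ of eigenfunctions $\vp_{j,k}\in H^1_0(\Omega)$.
The Borg--Levinson problem is to recover the potential from the eigenvalues and
the normal derivatives $\p_\nu\vp_{j,k}$ on $\p\Omega$. The meaning of these data
is recalled in the appendix.

The problem is named after the one-dimensional results of Borg \cite{B} and
Levinson \cite{L}. In higher dimensions it was solved for bounded potentials by
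Nachman, Sylvester and Uhlmann \cite{NSU} and by Novikov \cite{N}. Isozaki
\cite{I} showed that finitely many of the data are superfluous. P\"aiv\"arinta
and Serov \cite{PS} treated potentials in $L^p$ with $p>n/2$, and Pohjola
\cite{Po} reached $p=n/2$.

Among later works, Choulli gave a treatment of $L^{n/2}$ potentials in the
lecture notes \cite{C1}, and a short proof for bounded potentials in \cite{C2}.
For complete data, both rely on uniqueness in the Calder\'on problem.
Asymptotic data were studied in \cite{CS,KKS}, and for potentials in
$L^{\max(2,3n/5)}$ in \cite{BKMS}. For the Robin problem, Metidji and Mokhtari
\cite{MM} recently handled incomplete data for all potentials in $L^{n/2}$,
$n\geq3$, by averaging Isozaki's solutions over frequencies.

\medskip
We prove the following two theorems.

\begin{thm}\label{thm1}
Let $n\geq3$ and $q_1,q_2\in L^{n/2}(\Omega,\R)$. If
\begin{equation}\label{eq_data}
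  \lambda_{1,k}=\lambda_{2,k}\quad\text{and}\quad
  \p_\nu\vp_{1,k}=\p_\nu\vp_{2,k}
\end{equation}
for every $k\geq1$, then $q_1=q_2$.
\end{thm}

\begin{thm}\label{thm2}
Let $n\geq3$, $q_1,q_2\in L^{n/2}(\Omega,\R)$ and $k_0\geq 1$. If
\eqref{eq_data} holds for every $k\geq k_0$, then $q_1=q_2$.
\end{thm}

\noindent
Theorem \ref{thm1} is \cite[Theorem 1.1]{Po}. Theorem \ref{thm2} contains
\cite[Theorem 1.2]{Po}, where the potentials must lie in some $L^p$ with $p>3/2$
when $n=3$. We are not aware of an earlier proof of the remaining case for the
Dirichlet problem.

The main point of this paper is the proof. In \cite{Po}, elliptic $L^p$
estimates with a parameter and the Weyl law reduce the first theorem to the
Calder\'on problem for $L^{n/2}$ potentials. The solution of that problem, due to
Lavine and Nachman (see \cite{DKS}), rests on the uniform Sobolev inequalities of
\cite{KRS}. The second theorem is proved there by a separate argument, with
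complex spectral parameters and interpolated resolvent bounds. We need none of
this. Our tools are the Sobolev inequality, the Lax--Milgram lemma, Parseval's
identity and the injectivity of the Fourier transform.

The argument is based on the identity
\begin{equation}\label{eq_conj}
  e^{-\tau x_1}(-\Delta+q+\tau^2)\,e^{\tau x_1}=-\Delta-2\tau\p_1+q .
\end{equation}
The drift term is antisymmetric, so the Dirichlet problem for the operator on the
right satisfies an energy estimate that is uniform in $\tau$. A large drift also
makes the solution small in $L^2$. These two facts are exactly what a potential
in $L^{n/2}$ requires. Missing data impose finitely many linear conditions on the
boundary values, and we meet them by using a polynomial amplitude.

Several ingredients come from earlier work. Comparing Dirichlet-to-Neumann maps
as the energy tends to $-\infty$ is the scheme of \cite{NSU}. Formula
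\eqref{eq_coeff} and the comparison of two energies are standard in the subject
(see \cite{KKS,C2}), and \eqref{eq_aless} is Alessandrini's identity \cite{A}.
Letting the energy grow together with the frequency of an exponential is
Isozaki's idea \cite{I}. Our exponentials are real, and they are the stationary
counterparts of the solutions with weight $e^{\pm(\tau^2t+\tau\omega\cdot x)}$
used in parabolic inverse problems \cite{ChK,CaK}. The effect of a large drift is
studied in general in \cite{BHN}. A statement related to our treatment of missing
data appears in \cite{Ran}: distinct bounded potentials have
Dirichlet-to-Neumann maps whose difference has infinite rank. Unlike the methods
of \cite{CS,KKS,BKMS,MM}, ours is not designed for stability or for asymptotic
data.

\medskip
\noindent
Section \ref{sec_apriori} contains the energy estimates and the exponential
solutions. In section \ref{sec_DN} we turn the spectral data into an
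orthogonality relation and prove Theorem \ref{thm1}. Theorem \ref{thm2} is proved
in section \ref{sec_incomplete}. The appendix checks that our weak formulation of
the data agrees with the one in \cite{Po}.

\section{A priori estimates and exponential solutions}\label{sec_apriori}

\noindent
Potentials are real, and all other functions may be complex. We write
$(u,v)=\int_\Omega u\ov v$ and $\|u\|=(u,u)^{1/2}$, and we set $r=2n/(n-2)$. For
$q\in L^{n/2}(\Omega,\R)$, H\"older's inequality gives
\begin{equation}\label{eq_holder}
  |(qu,v)|\leq\|q\|_{L^{n/2}}\|u\|_{L^r}\|v\|_{L^r}.
\end{equation}
By the Sobolev embedding $H^1(\Omega)\subset L^r(\Omega)$, the Hermitian form
\[
  \Phi_q(u,v):=\int_\Omega\nabla u\cdot\nabla\ov v+qu\ov v
\]
is therefore bounded on $H^1(\Omega)$. We give $H^1_0(\Omega)$ the norm
$\|\nabla w\|$. Its antidual is $H^{-1}(\Omega)$, with norm $\|\cdot\|_{-1}$.

\begin{lem}\label{lem_split}
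Let $q\in L^{n/2}(\Omega,\R)$.
\begin{enumerate}
\item[(i)] If the constant $M$ is large enough, then
$\Phi_{q+M}(w,w)\geq\frac12\|\nabla w\|^2$ for all $w\in H^1_0(\Omega)$.
\item[(ii)] If the sequences $u_m$ and $v_m$ are bounded in $L^r(\Omega)$, and one
of them tends to zero in $L^2(\Omega)$, then $(qu_m,v_m)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varepsilon_M$ be the $L^{n/2}$ norm of $q$ on the set $\{|q|>M\}$, so that
$\varepsilon_M\to0$ as $M\to\infty$. Applying \eqref{eq_holder} on this set, we get
\[
  |(qu,v)|\leq\varepsilon_M\|u\|_{L^r}\|v\|_{L^r}+M\|u\|\,\|v\| .
\]
Part (i) follows from $\|w\|_{L^r}\leq C\|\nabla w\|$. For (ii), let first
$m\to\infty$ and then $M\to\infty$.
\end{proof}

\noindent
Adding the same constant to $q_1$ and $q_2$ changes neither \eqref{eq_data} nor
$q_1-q_2$. We may thus assume from now on that every potential $q$ under
consideration satisfies
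\begin{equation}\label{eq_pos}
  \Phi_q(w,w)\geq\tfrac12\|\nabla w\|^2,\qquad w\in H^1_0(\Omega).
\end{equation}
In particular $\lambda_{j,k}>0$. Note that $q=0$ also satisfies \eqref{eq_pos}.

\begin{prop}\label{prop_energy}
For $t\geq0$, $\tau\in\R$ and $F\in H^{-1}(\Omega)$, the equation
\[
  (-\Delta-2\tau\p_1+q+t)w=F
\]
has a unique solution $w\in H^1_0(\Omega)$, and
\begin{equation}\label{eq_energy}
  \|\nabla w\|\leq2\|F\|_{-1}.
\end{equation}
If $t=0$, then moreover
\begin{equation}\label{eq_drift}
  |\tau|\,\|w\|^2\leq C\|F\|_{-1}^2,
\end{equation}
where $C$ depends only on $\Omega$ and $q$.
\end{prop}

\begin{proof}
The equation means that
\begin{equation}\label{eq_weak}
  \Phi_{q+t}(w,v)-2\tau(\p_1w,v)=\langle F,v\rangle,\qquad v\in H^1_0(\Omega).
\end{equation}
Integration by parts shows that every $w\in H^1_0(\Omega)$ satisfies
\[
  2\Re(\p_1w,w)=0,\qquad
  2\Re(\p_1w,x_1w)=\int_\Omega x_1\p_1|w|^2=-\|w\|^2 .
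\]
By the first identity and \eqref{eq_pos}, the left side of \eqref{eq_weak} has
real part at least $\frac12\|\nabla w\|^2$ when $v=w$. The Lax--Milgram lemma now
gives existence, uniqueness and \eqref{eq_energy}.

If $t=0$, take $v=x_1w$ in \eqref{eq_weak}. The second identity gives
\[
  \tau\|w\|^2=\Re\big[\langle F,x_1w\rangle-\Phi_q(w,x_1w)\big].
\]
Multiplication by $x_1$ is bounded on $H^1_0(\Omega)$, so \eqref{eq_drift} follows
from \eqref{eq_energy}.
\end{proof}

\noindent
Let $f\in C^\infty(\ov\Omega)$ and $t\geq0$. The proposition, with $\tau=0$ and
$F=(\Delta-q-t)f$, shows that there is a unique $u\in f+H^1_0(\Omega)$ with
$(-\Delta+q+t)u=0$, that is, with
\begin{equation}\label{eq_sol}
  \Phi_{q+t}(u,v)=0,\qquad v\in H^1_0(\Omega).
\end{equation}
We denote this solution by $u_q(t,f)$.

\begin{cor}\label{cor_exp}
Let $\tau\in\R$, and let $a\in C^\infty(\ov\Omega)$ satisfy $\p_1a=0$. Then
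\[
  u_q(\tau^2,e^{\tau x_1}a)=e^{\tau x_1}(a+w),\qquad
  \|w\|_{L^r}+|\tau|^{1/2}\|w\|\leq C\|a\|_{H^1},
\]
where $C$ depends only on $\Omega$ and $q$.
\end{cor}

\begin{proof}
The function $w$ defined by the first formula lies in $H^1_0(\Omega)$. By
\eqref{eq_conj} and $\p_1a=0$ it solves
\[
  (-\Delta-2\tau\p_1+q)w=(\Delta-q)a .
\]
Since $\Phi_q$ is bounded, $\|(\Delta-q)a\|_{-1}\leq C\|a\|_{H^1}$. Now apply
\eqref{eq_energy}, \eqref{eq_drift} and the Sobolev inequality.
\end{proof}

\section{From spectral data to an orthogonality relation}\label{sec_DN}

\noindent
We use the Neumann data only through the linear functionals
\begin{equation}\label{eq_psi}
  \psi_{j,k}(f):=\Phi_{q_j}(f,\vp_{j,k})-\lambda_{j,k}(f,\vp_{j,k}),
  \qquad f\in H^1(\Omega).
\end{equation}
They vanish on $H^1_0(\Omega)$, because $\vp_{j,k}$ is an eigenfunction. For
$f\in C^\infty(\ov\Omega)$, Green's formula (see the appendix) reads
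\begin{equation}\label{eq_green}
  \psi_{j,k}(f)=\int_{\p\Omega}f\,\ov{\p_\nu\vp_{j,k}}\,dS .
\end{equation}
Thus \eqref{eq_data} implies that $\psi_{1,k}=\psi_{2,k}$ on $C^\infty(\ov\Omega)$.

\begin{lem}\label{lem_decay}
Let $f\in C^\infty(\ov\Omega)$, $j\in\{1,2\}$ and $u(t)=u_{q_j}(t,f)$. Then
\begin{equation}\label{eq_coeff}
  (u(t),\vp_{j,k})=-\frac{\psi_{j,k}(f)}{\lambda_{j,k}+t}.
\end{equation}
As $t\to\infty$, the function $u(t)$ tends to zero in $L^2(\Omega)$ and stays
bounded in $L^r(\Omega)$.
\end{lem}

\begin{proof}
Since $u(t)-f\in H^1_0(\Omega)$, we have $\psi_{j,k}(f)=\psi_{j,k}(u(t))$. By
\eqref{eq_sol} with $v=\vp_{j,k}$, this equals
$-(\lambda_{j,k}+t)(u(t),\vp_{j,k})$, which proves \eqref{eq_coeff}. It follows
that
\[
  \|u(t)\|^2=\sum_k\frac{|\psi_{j,k}(f)|^2}{(\lambda_{j,k}+t)^2}.
\]
The sum is finite for $t=0$, so it tends to zero by dominated convergence.

For the $L^r$ bound we compare $u(t)$ with the free solution $z=u_0(t,f)$, which
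obeys the maximum principle. Indeed, let $M=\max|f|$ and
$h=(\Re z-M)_+\in H^1_0(\Omega)$. Testing the equation of $z$ with $h$ gives
$\|\nabla h\|^2+t\int_\Omega h\Re z=0$. Both terms are nonnegative, so $h=0$.
The same applies to $-z$ and $\pm iz$, and hence $|z|\leq2M$.

The difference $u(t)-z\in H^1_0(\Omega)$ solves
\[
  (-\Delta+q_j+t)(u(t)-z)=-q_jz .
\]
By \eqref{eq_holder} the right side is bounded in $H^{-1}(\Omega)$, uniformly in
$t$. By \eqref{eq_energy}, $u(t)-z$ is bounded in $H^1_0(\Omega)$, and therefore
in $L^r(\Omega)$.
\end{proof}

\noindent
The next proposition says that the two Dirichlet-to-Neumann maps agree on the
boundary values that are annihilated by the missing data.

\begin{prop}\label{prop_orth}
Assume \eqref{eq_data} for $k\geq k_0$. Let $f,g\in C^\infty(\ov\Omega)$, and
suppose that
\begin{equation}\label{eq_cond}
  \psi_{1,k}(f)=\psi_{2,k}(f)=0\qquad\text{for }1\leq k<k_0 .
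\end{equation}
Then for every $t\geq0$,
\[
  \int_\Omega(q_1-q_2)\,u_{q_1}(t,f)\,\ov{u_{q_2}(t,g)}=0 .
\]
\end{prop}

\begin{proof}
Put $u_j(t)=u_{q_j}(t,f)$ and $v_j(t)=u_{q_j}(t,g)$, and let
\[
  N_j(t):=\Phi_{q_j+t}\big(u_j(t),v_j(t)\big)
\]
be the Dirichlet-to-Neumann form. By \eqref{eq_sol}, its value does not change if
we add an element of $H^1_0(\Omega)$ to one of the two arguments. Thus, for
$i,j\in\{1,2\}$ and $s,t\geq0$,
\[
  N_i(t)=\Phi_{q_i+t}\big(u_i(t),v_j(s)\big),\qquad
  N_j(s)=\Phi_{q_j+s}\big(u_i(t),v_j(s)\big).
\]
Subtracting, we obtain
\begin{equation}\label{eq_aless}
  N_i(t)-N_j(s)=\int_\Omega(q_i-q_j+t-s)\,u_i(t)\,\ov{v_j(s)} .
\end{equation}

First take $i=j$. Parseval's identity, \eqref{eq_coeff} and \eqref{eq_cond} give
\[
  N_j(t)-N_j(s)=(t-s)\sum_{k\geq k_0}
  \frac{\psi_{j,k}(f)\,\ov{\psi_{j,k}(g)}}{(\lambda_{j,k}+t)(\lambda_{j,k}+s)} .
\]
The right side is the same for $j=1$ and $j=2$. Hence $N_1(t)-N_2(t)$ does not
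depend on $t$.

Next take $i=1$, $j=2$ and $s=t$. Then \eqref{eq_aless} says that $N_1(t)-N_2(t)$
is the integral in the statement. By Lemma \ref{lem_decay} and Lemma
\ref{lem_split}(ii), this integral tends to zero as $t\to\infty$. Being constant,
it is zero.
\end{proof}

\noindent
We now insert the exponential solutions. From here on, $q:=q_1-q_2$, extended by
zero to $\R^n$. This function is not required to satisfy \eqref{eq_pos}.

\begin{cor}\label{cor_fourier}
Assume \eqref{eq_data} for $k\geq k_0$. Let $\tau_m\to\infty$, and let
$a_m\in C^\infty(\ov\Omega)$ satisfy $\p_1a_m=0$ and $a_m\to a$ in $H^1(\Omega)$.
If each $f=e^{\tau_mx_1}a_m$ satisfies \eqref{eq_cond}, then
\[
  \int_\Omega q\,a\,e^{-i\xi\cdot x}\,dx=0
  \qquad\text{for all }\xi\in\R^n\text{ with }\xi_1=0 .
\]
\end{cor}

\begin{proof}
Let $b=e^{i\xi\cdot x}$, so that $\p_1b=0$. By Corollary \ref{cor_exp},
\begin{align*}
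  u_{q_1}(\tau_m^2,e^{\tau_mx_1}a_m)&=e^{\tau_mx_1}(a+\rho_m),\\
  u_{q_2}(\tau_m^2,e^{-\tau_mx_1}b)&=e^{-\tau_mx_1}(b+\sigma_m),
\end{align*}
where $\rho_m$ and $\sigma_m$ are bounded in $L^r(\Omega)$ and tend to zero in
$L^2(\Omega)$. Here we have absorbed $a_m-a$ into $\rho_m$. The real exponentials
cancel in Proposition \ref{prop_orth}, which gives
\[
  0=\big(q(a+\rho_m),b+\sigma_m\big)
   =(qa,b)+(qa,\sigma_m)+(q\rho_m,b+\sigma_m).
\]
The last two terms tend to zero by Lemma \ref{lem_split}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $k_0=1$ condition \eqref{eq_cond} is empty, so we can take $\tau_m=m$ and
$a_m=1$. Thus the Fourier transform $\widehat q$ vanishes on the hyperplane
$\xi_1=0$. The orthonormal coordinates were arbitrary, so $\widehat q$ vanishes on
every hyperplane through the origin. Hence $q=0$.
\end{proof}

\section{Incomplete spectral data}\label{sec_incomplete}

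\noindent
It remains to choose the amplitudes $a_m$ so that \eqref{eq_cond} holds.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathcal P$ be the space of complex polynomials in the single variable $x_2$
of degree at most $2k_0-2$, with the norm of $H^1(\Omega)$. Its dimension is
$2k_0-1$. For each $m\in\N$, condition \eqref{eq_cond} for $f=e^{mx_1}P$ is a
system of $2k_0-2$ homogeneous linear equations for $P\in\mathcal P$. It therefore
has a solution $P_m$ of norm one. Since $\mathcal P$ is finite dimensional, a
subsequence of $P_m$ converges to some $P\in\mathcal P$ with $P\neq0$.

Write $x=(x_1,x')$ and
\[
  Q(x'):=\int_\R q(x_1,x')\,dx_1 .
\]
This is an integrable function on $\R^{n-1}$ with compact support. Corollary
\ref{cor_fourier}, applied along the subsequence, says that the Fourier transform
of $P(x_2)Q(x')$ is zero. So $PQ=0$ almost everywhere. As $P$ has only finitely
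many roots, $Q=0$ almost everywhere, and thus $\widehat q(0,\xi')=0$ for all
$\xi'\in\R^{n-1}$. The coordinates were again arbitrary, so $q=0$.
\end{proof}

\section{Appendix. The spectrum and the Neumann data}

\noindent
By Proposition \ref{prop_energy} and Rellich's theorem, the inverse of the
Dirichlet operator $-\Delta+q_j$, normalized as in \eqref{eq_pos}, is compact on
$L^2(\Omega)$. It is also self-adjoint, positive and injective. The spectral
theorem then provides the eigenvalues and the orthonormal bases fixed in the
introduction.

In \cite{Po} the normal derivative of an eigenfunction $\vp=\vp_{j,k}$ is the
trace of $\nu\cdot\nabla\vp$, where $\vp$ is regarded as an element of
$W^{2,p}(\Omega)$ with $p=2n/(n+2)$. We check \eqref{eq_green} for this
definition. By H\"older's inequality,
\[
  \Delta\vp=(q_j-\lambda_{j,k})\vp\in L^p(\Omega).
\]
On a smooth bounded domain, Poisson's equation with right side in $L^p(\Omega)$
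has a solution in $W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$
\cite[Theorem 9.15]{GT}. For our $p$ this space is contained in $H^1_0(\Omega)$,
so the solution is $\vp$ itself. For $f\in C^\infty(\ov\Omega)$, the formula
\[
  \int_{\p\Omega}f\,\ov{\p_\nu\vp}\,dS
  =\int_\Omega\nabla f\cdot\nabla\ov\vp+f\,\Delta\ov\vp
\]
extends by density from smooth $\vp$ to $\vp\in W^{2,p}(\Omega)$. Its right side
is $\psi_{j,k}(f)$, which proves \eqref{eq_green}.

This regularity serves only to match the two definitions. If \eqref{eq_psi} is
taken as the definition of the Neumann data, then sections
\ref{sec_apriori}--\ref{sec_incomplete} prove both theorems, without change, on
any bounded Lipschitz domain.

\begin{thebibliography}{99}

\bibitem{A} G. Alessandrini,
\emph{Stable determination of conductivity by boundary measurements},
Appl. Anal. 27 (1988), 153--172.

\bibitem{BKMS} M. Bellassoued, Y. Kian, Y. Mannoubi and \'E. Soccorsi,
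\emph{Identification of unbounded electric potentials through asymptotic boundary
spectral data}, arXiv:2201.05414.

\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili,
\emph{Elliptic eigenvalue problems with large drift and applications to nonlinear
propagation phenomena}, Comm. Math. Phys. 253 (2005), 451--480.

\bibitem{B} G. Borg,
\emph{Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe},
Acta Math. 78 (1946), 1--96.

\bibitem{CaK} P. Caro and Y. Kian,
\emph{Determination of convection terms and quasi-linearities appearing in
diffusion equations}, arXiv:1812.08495.

\bibitem{C1} M. Choulli,
\emph{Inverse problems for Schr\"odinger equations with unbounded potentials},
arXiv:1909.11133.

\bibitem{C2} M. Choulli,
\emph{A simple proof of a multidimensional Borg-Levinson type theorem},
Semigroup Forum 102 (2021), 575--582; with a correction in arXiv:1912.03055.

\bibitem{ChK} M. Choulli and Y. Kian,
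\emph{Logarithmic stability in determining the time-dependent zero order
coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map.
Application to the determination of a nonlinear term},
J. Math. Pures Appl. 114 (2018), 235--261.

\bibitem{CS} M. Choulli and P. Stefanov,
\emph{Stability for the multi-dimensional Borg-Levinson theorem with partial
spectral data}, Comm. Partial Differential Equations 38 (2013), 455--476.

\bibitem{DKS} D. Dos Santos Ferreira, C. E. Kenig and M. Salo,
\emph{Determining an unbounded potential from Cauchy data in admissible
geometries}, Comm. Partial Differential Equations 38 (2013), 50--68.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem{I} H. Isozaki,
\emph{Some remarks on the multi-dimensional Borg-Levinson theorem},
J. Math. Kyoto Univ. 31 (1991), 743--753.

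\bibitem{KKS} O. Kavian, Y. Kian and \'E. Soccorsi,
\emph{Uniqueness and stability results for an inverse spectral problem in a
periodic waveguide}, J. Math. Pures Appl. 104 (2015), 1160--1189.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge,
\emph{Uniform Sobolev inequalities and unique continuation for second order
constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.

\bibitem{L} N. Levinson,
\emph{The inverse Sturm-Liouville problem}, Mat. Tidsskr. B (1949), 25--30.

\bibitem{MM} A. Metidji and Y. Mokhtari,
\emph{Simultaneous determination of an unbounded potential and a Robin
coefficient from incomplete boundary spectral data}, arXiv:2612.01087.

\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann,
\emph{An $n$-dimensional Borg-Levinson theorem},
Comm. Math. Phys. 115 (1988), 595--605.

\bibitem{N} R. G. Novikov,
\emph{Multidimensional inverse spectral problem for the equation
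$-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988), 263--272.

\bibitem{PS} L. P\"aiv\"arinta and V. Serov,
\emph{An $n$-dimensional Borg-Levinson theorem for singular potentials},
Adv. in Appl. Math. 29 (2002), 509--520.

\bibitem{Po} V. Pohjola,
\emph{Multidimensional Borg--Levinson theorems for unbounded potentials},
Asymptot. Anal. 110 (2018), 203--226; arXiv:1612.02937.

\bibitem{Ran}
\emph{Inverse problems with a single random measurement},
preprint (2026), arXiv:2612.13517.

\end{thebibliography}

\end{document}
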